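\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, mathrsfs, a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tn}{\mathbb{T}^n_\theta}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\scal}[2]{\left\langle #1 | #2 \right\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cwikel Estimates and Dixmier Traces on Curved NC Tori]{An Elementary Approach to Cwikel Estimates and Dixmier Trace Formulas on Curved Noncommutative Tori}
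\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDonald and Ponge proved Cwikel-type estimates for the powers of Laplace-Beltrami operators on noncommutative tori. From these they derived $L_p$-versions of Connes' integration formula, as well as Cwikel-Lieb-Rozenblum (CLR) and Lieb-Thirring inequalities. We give short proofs of these results for all metrics, densities and exponents, with the same bounds for the constants. The Cwikel estimates come from a splitting of a positive operator and an elementary elliptic estimate. The integration formulas come from the method of moments. We use no pseudodifferential calculus, majorization, Sobolev embedding theorem, or earlier form of Connes' trace theorem.
\end{abstract}
\maketitle

\section{Introduction}
The noncommutative torus $\Tn$, $n\geq 2$, is attached to a real anti-symmetric matrix $\theta=(\theta_{jl})$. Its algebra of functions is generated by unitaries $U_1,\ldots,U_n$ satisfying
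\begin{equation*}
 U_lU_j=e^{2i\pi\theta_{jl}}U_jU_l,
\end{equation*}
and it carries a canonical trace $\tau$. The study of non-flat geometries on $\Tn$ began with Connes-Tretkoff~\cite{CT} and Connes-Moscovici~\cite{CM}. General Riemannian metrics $g$ were introduced by Rosenberg~\cite{Ros}. Ha-Ponge~\cite{HP} then associated a Laplace-Beltrami operator $\Delta_{g,\nu}$ with any such metric and any smooth positive density $\nu$.

In~\cite{MP23} McDonald and Ponge established analogues for $\Delta_{g,\nu}$ of the estimates of Cwikel~\cite{Cw}. This is the central result of their article, and its two main applications are Dixmier trace formulas and bounds for negative eigenvalues. The aim of this paper is to prove the estimates and both applications using only standard operator theory.

\subsection*{Cwikel-type estimates}
We call a pair of finite positive exponents $(p,q)$ \emph{admissible} if either $p\neq2$ and $q=\max(p,2)$, or $p=2<q$. For such pairs, \cite[Theorem~4.17]{MP23} states that
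\begin{equation}\label{eq:intro-Cwikel}
 \big\|\lambda_\nu(x)\Delta_{g,\nu}^{-\frac n{2p}}\big\|_{p,\infty}\leq C_{g,\nu}(p,q)\|x\|_{L_q},\qquad x\in L_q(\Tn).
\end{equation}
Here $\lambda_\nu$ is the left action on the $L_2$-space of $\nu$, and $\|\cdot\|_{p,\infty}$ is the weak Schatten quasi-norm. The theorem also contains a two-sided estimate and a bound for the best constant $C_{g,\nu}(p,q)$.

The proof in~\cite{MP23} has three substantial inputs. The first is the flat case~\cite{MP22}, which builds on the majorization techniques of Levitina-Sukochev-Zanin~\cite{LeSZ}. The second is the Sobolev embedding theorem of~\cite{XXY}, which serves to define the operators. The third is the fact that the powers of $\Delta_{g,\nu}$ are pseudodifferential operators~\cite{HLP,LP,Po20}.

We prove the whole statement without these inputs (Theorem~\ref{thm:Cwikel}). The flat estimate follows from a single operator inequality if $p\geq 2$, and from a truncation if $p<2$ (Proposition~\ref{prop:flat}). The same argument shows that the operators are well defined. To pass to the curved case we only need to know that $\Delta_{g,\nu}^{-s/2}$ gains $s$ derivatives. This follows from coercivity, an induction, and the L\"owner-Heinz inequality (Lemma~\ref{lem:elliptic}).

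The idea of splitting an operator into bounded and Hilbert-Schmidt parts is due to Cwikel~\cite{Cw}, and it was streamlined by Hundertmark-Kunstmann-Ried-Vugalter~\cite{HKRV}. The work closest to our flat argument is that of Liu-Zhang~\cite{LZ}, who add a finite-rank part and thereby treat $p=2$ on flat noncommutative tori under the weaker $L\log L$ assumption. We combine their three-term splitting with the layer-cake formula used by Rumin~\cite{Ru} and Frank~\cite{Fr}. The estimate of the bounded part then reduces to a scalar integral, and all $p\geq2$ are covered at once.

Our argument gives an explicit constant. In~\cite{MP23} the bound for $C_{g,\nu}(p,q)$ is instead expressed through $c_n(p,q)+1$, where $c_n(p,q)$ is the best flat constant. It is obtained there by applying the triangle inequality to $\|\cdot\|_{p,\infty}$, which is only a quasi-norm. That bound is nevertheless correct, and we justify it in Appendix~\ref{app}. Nothing else depends on the appendix.

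\subsection*{Dixmier trace formulas}
By~\cite[Theorem~5.11]{MP23}, every positive normalized trace $\varphi$ on the weak trace class satisfies
\begin{equation}\label{eq:intro-int}
 \varphi\big(\lambda_\nu(x)\Delta_{g,\nu}^{-\frac n2}\big)=\frac1n\int_{\bS^{n-1}}\tau\big[x|\omega|_g^{-n}\big]d\omega,\qquad x\in L_2(\Tn).
\end{equation}
There is a two-sided version for $x\in L_q(\Tn)$, $q>1$. The original proof starts from the curved form of Connes' trace theorem~\cite{Po20}.

We obtain both formulas from a Weyl's law (Theorem~\ref{thm:integration}). This way of reaching integration formulas is well known (see~\cite{Po23}). Weyl's laws on noncommutative tori have been established by Tauberian and $C^*$-algebraic methods~\cite{MSZ,Po26,Zh}, and a curved version is announced in~\cite{Po26}. Here we observe that it is enough to know the leading behavior of the diagonal entries $\scal{T^jU^k}{U^k}$ of the powers of an operator $T$ (Proposition~\ref{prop:moments}). This is a form of the method of moments, in the spirit of Kac-Murdock-Szeg\H{o}~\cite{KMS}. In our situation these entries are computed by strong resolvent convergence.

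\subsection*{CLR and Lieb-Thirring inequalities}
The eigenvalue bounds of~\cite[Theorems~6.1, 6.3 and~6.5]{MP23} follow from~(\ref{eq:intro-Cwikel}) by the usual Birman-Schwinger argument. We include it for completeness (Theorem~\ref{thm:CLR} and Corollary~\ref{cor:LT}).

\subsection*{Outline of the paper}
Section~\ref{sec:tori} fixes the notation, and Section~\ref{sec:LB} contains the elliptic estimate. The Cwikel-type estimates are proved in Section~\ref{sec:Cwikel}. They are applied to Dixmier traces in Section~\ref{sec:Dixmier} and to negative eigenvalues in Section~\ref{sec:CLR}. Appendix~\ref{app} compares two best constants.

\section{Noncommutative Tori}\label{sec:tori}
In this section, we collect the few facts about $\Tn$ that we need. Details can be found in~\cite{FK,HLP}.

\subsection{$L_p$-spaces}
The monomials $U^k=U_1^{k_1}\cdots U_n^{k_n}$, $k\in\Z^n$, generate a von Neumann algebra $L_\infty(\Tn)$. On it $\tau$ is a faithful normal tracial state with $\tau[U^k]=0$ for $k\neq0$. The spaces $L_q=L_q(\Tn)$, with norms $\|x\|_{L_q}=\tau[|x|^q]^{1/q}$, lie in the $*$-algebra of affiliated operators. H\"older's inequality holds, and $\|x\|_{L_q}$ is non-decreasing in $q$. The $U^k$ form an orthonormal basis of $L_2$ for the inner product $\scal uv=\tau[v^*u]$. We write $\|\cdot\|$ for the norm of vectors in $L_2$ and for operator norms.

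Left multiplication by $x$ is denoted by $\lambda(x)$. Right multiplication by $U^k$ is a unitary operator $R_k$ on $L_2$ which commutes with left multiplications. In particular,
\begin{equation}\label{eq:unitary}
 \|\lambda(x)U^k\|=\|x\|_{L_2},\qquad k\in\Z^n.
\end{equation}

\subsection{Sobolev spaces}
The algebra $C^\infty(\Tn)$ consists of the series $\sum a_kU^k$ with rapidly decreasing coefficients. It is stable under holomorphic functional calculus and is dense in $L_q$ for $q<\infty$. It carries the derivations $\partial_jU^k=ik_jU^k$. We set
\[
 \Delta=-(\partial_1^2+\cdots+\partial_n^2),\qquad \Lambda=(1+\Delta)^{\frac12},\qquad \langle k\rangle=(1+|k|^2)^{\frac12}.
\]
For $s\in\R$, the Sobolev space $W^s$ is the completion of $C^\infty(\Tn)$ for the norm $\|u\|_{(s)}=\|\Lambda^su\|$. On $W^s$ the operator $\lambda(U^l)$ has norm at most $(1+|l|)^{|s|}$. Hence $\lambda(a)$ is bounded on $W^s$ for every $a\in C^\infty(\Tn)$.

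We shall also use the lattice constant, denoted by $\nu_0(n)$ in~\cite{MP23},
\[
 K_n:=\sup_{R>0}R^{-n}\#\{k\in\Z^n;\ 0<|k|\leq R\}\in[2n,\infty).
\]
As $n\geq2$ we have $\langle k\rangle^n\geq1+|k|^n$, and so
\begin{equation}\label{eq:lattice}
 \#\{k\in\Z^n;\ \langle k\rangle^n\leq t\}\leq K_nt,\qquad t>0.
\end{equation}

\section{Laplace-Beltrami Operators on NC Tori}\label{sec:LB}
In this section, we recall the definition of $\Delta_{g,\nu}$ and show that its negative powers gain derivatives.

\subsection{Riemannian metrics and densities}
A \emph{Riemannian metric} is a positive invertible matrix $g\in M_n(C^\infty(\Tn))$ such that $g$ and $g^{-1}=(g^{ij})$ have selfadjoint entries. For $\xi\in\R^n\setminus0$, the element $|\xi|_g:=(\sum\xi_i\xi_jg^{ij})^{1/2}$ is positive and invertible. A \emph{smooth positive density} is a positive invertible element $\nu\in C^\infty(\Tn)$. We fix $g$ and $\nu$ from now on.

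Let $L_2(\nu)$ be the space $L_2$ with the inner product $(2\pi)^n\tau[v^*\nu u]$. Then $\Phi:=(2\pi)^{n/2}\lambda(\nu^{1/2})$ is a unitary operator from $L_2(\nu)$ onto $L_2$. On $L_2(\nu)$ one sets
\[
 \lambda_\nu(x)=\Phi^{-1}\lambda(x)\Phi,\qquad \Delta_{g,\nu}u=-\nu^{-1}\sum_{i,j}\partial_i\big(\nu^{\frac12}g^{ij}\nu^{\frac12}\partial_ju\big).
\]
We mostly work on $L_2$, where $\lambda_\nu(x)$ becomes $\lambda(x)$ and $\Delta_{g,\nu}$ becomes
\begin{equation}\label{eq:H}
 H:=\Phi\Delta_{g,\nu}\Phi^{-1}=\sum_{i,j}D_i^*\lambda(g^{ij})D_j,\qquad D_j:=\Phi\partial_j\Phi^{-1}=\partial_j+\lambda\big(\nu^{\frac12}\partial_j(\nu^{-\frac12})\big).
\end{equation}
As in~\cite{MP23}, negative powers of $\Delta$, $\Delta_{g,\nu}$ and $H$ are taken to be zero on the nullspace.

\subsection{An elliptic estimate}
The following lemma is proved exactly as on an ordinary torus.

\begin{lemma}\label{lem:elliptic}
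The operator $H$ with domain $W^2$ is selfadjoint and non-negative. It has compact resolvent, and $\ker H=\C\nu^{1/2}$. For all $r\geq 0$ and $s>0$, we have
\begin{equation}\label{eq:elliptic}
 \big\|H^{-\frac s2}v\big\|_{(-r)}\leq C_{rs}\|v\|_{(-r-s)},\qquad v\in L_2.
\end{equation}
Moreover, $H^{-s/2}$ and $\Delta_{g,\nu}^{-s/2}$ are bounded from $L_2$ to $W^s$.
\end{lemma}
\begin{proof}
Set $L=1+H$. We first show that, for all integers $l\geq0$,
\begin{equation}\label{eq:apriori}
 \|u\|_{(l+1)}\leq C_l\|Lu\|_{(l-1)},\qquad u\in C^\infty(\Tn).
\end{equation}
As $g^{-1}$ is positive and invertible and $D_j-\partial_j$ is bounded, (\ref{eq:H}) gives $\|u\|_{(1)}^2\leq C\scal{Lu}u$. This implies~(\ref{eq:apriori}) for $l=0$. Suppose that~(\ref{eq:apriori}) holds for some $l$. Since $[L,\partial_j]$ is a differential operator of order at most $2$, we get
\[
 \|\partial_ju\|_{(l+1)}\leq C_l\|L\partial_ju\|_{(l-1)}\leq C\big(\|Lu\|_{(l)}+\|u\|_{(l+1)}\big)\leq C'\|Lu\|_{(l)}.
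\]
This gives~(\ref{eq:apriori}) for $l+1$.

The same proof applies to $(1-t)\Lambda^2+tL$, uniformly in $t\in[0,1]$. By the method of continuity~\cite[Theorem~5.2]{GT}, $L:W^{l+1}\to W^{l-1}$ is then an isomorphism, because $\Lambda^2$ is one. In particular, $L$ is selfadjoint on $W^2$ and has a compact inverse. By~(\ref{eq:H}) we have $H\geq0$ and $\ker H=\bigcap\ker D_j=\C\nu^{1/2}$.

It also follows that $G=\Lambda^{2l}L^{-l}$ is bounded and invertible on $L_2$. As $L^{-2l}=\Lambda^{-2l}GG^*\Lambda^{-2l}$, we obtain $C^{-1}\Lambda^{-4l}\leq L^{-2l}\leq C\Lambda^{-4l}$. The L\"owner-Heinz inequality~\cite{Pe} says that $0\leq S\leq T$ implies $S^\beta\leq T^\beta$ for $0<\beta\leq1$. Since $l$ is arbitrary, the norms $\|L^{-s/2}v\|$ and $\|v\|_{(-s)}$ are therefore equivalent for every $s\geq0$. Now $H^{-s/2}$ is the product of $L^{-s/2}$ and a bounded function of $H$, and so~(\ref{eq:elliptic}) follows.

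For $r=0$, taking adjoints in~(\ref{eq:elliptic}) shows that $H^{-s/2}:L_2\to W^s$ is bounded. The same is then true of $\Delta_{g,\nu}^{-s/2}=\Phi^{-1}H^{-s/2}\Phi$.
\end{proof}

\section{Cwikel-Type Estimates}\label{sec:Cwikel}
In this section, we prove the flat estimates and deduce the curved ones.

\subsection{Weak Schatten classes}
Let $T$ be a compact operator with singular values $\mu_0(T)\geq\mu_1(T)\geq\cdots$. We denote by $N(t;T)$ the number of them that exceed $t$. This is also the maximal dimension of a subspace whose non-zero vectors satisfy $\scal{TT^*v}v>t^2\|v\|^2$. The class $\sL_{p,\infty}$ is defined by the finiteness of
\[
 \|T\|_{p,\infty}^p:=\sup_{j\geq0}\,(j+1)\mu_j(T)^p=\sup_{t>0}t^pN(t;T).
\]
We recall Ky Fan's inequality $N(t^2;S^*T)\leq N(t;S)+N(t;T)$ (see~\cite[Ch.~11]{BS}).

\subsection{Cwikel-type estimates on flat NC tori}
If $x\in L_2$ and $B$ is a bounded operator on $L_2$, then $\lambda(x)B$ a priori maps $L_2$ to $L_1$. That it takes values in $L_2$ is part of the next statement.

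\begin{proposition}\label{prop:flat}
Let $(p,q)$ be admissible. Suppose that $BU^k=b_kU^k$, where $b_k\geq0$ and $\#\{k;\ b_k>r\}\leq Kr^{-p}$ for all $r>0$. Then, for every $x\in L_q$, the operator $\lambda(x)B$ is in $\sL_{p,\infty}$, and
\[
 \|\lambda(x)B\|_{p,\infty}\leq a(p,q)K^{\frac1p}\|x\|_{L_q},\qquad
 a(p,q):=\begin{cases}\big(\frac2{2-p}\big)^{1/p}&\text{if }p<2,\\[3pt] 2\big(\frac q{q-2}\big)^{1/p}&\text{if }p\geq2.\end{cases}
\]
\end{proposition}
\begin{proof}
Suppose first that $x$ is bounded. By polar decomposition and scaling we may assume that $x\geq0$ and $\|x\|_{L_q}=1$. We write $x$ for $\lambda(x)$. Replacing $B$ by $B/t$ replaces $K$ by $Kt^{-p}$, so it is enough to show that
\[
 N(1;xB)\leq\frac{2K}{2-p}\quad\text{if }p<2,\qquad N(2;xB)\leq\frac{qK}{q-2}\quad\text{if }p\geq2.
\]
The projection $P_r=\car_{(r,\infty)}(B)$ has rank at most $Kr^{-p}$. By~(\ref{eq:unitary}) we have $\Tr[zP_rz]\leq Kr^{-p}\tau[z^2]$ for every selfadjoint $z\in L_\infty$. We start from the layer-cake formula
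\begin{equation}\label{eq:layer}
 xB^2x=F+\int_0^1xP_rx\;2r\,dr,\qquad F:=x(B^2-1)_+x,\qquad \rk F\leq K,
\end{equation}
where the integral is taken in the weak sense.

If $p<2$, then $q=2$. The part of $xB^2x$ coming from the $b_k>1$ has rank at most $\#\{k;\ b_k>1\}$, and the rest has trace $\sum_{b_k\leq1}b_k^2$. Thus,
\[
 N(1;xB)\leq\sum_k\min(1,b_k^2)=\int_0^1\rk(P_r)\,2r\,dr\leq\frac{2K}{2-p}.
\]

If $p\geq2$, then $q\geq p$ and $q>2$. Write $x=y_r+z_r$ with $y_r=x\car_{[0,1/r]}(x)$. We have $xP_rx\leq2y_r^2+2z_rP_rz_r$ and $\int_0^1y_r^2\,2r\,dr=\min(x^2,1)\leq1$. Hence~(\ref{eq:layer}) gives
\begin{equation}\label{eq:key}
 xB^2x\leq F+2+2S,\qquad S:=\int_0^1z_rP_rz_r\;2r\,dr.
\end{equation}
Using $r^{-p}\leq r^{-q}$ for $r\leq1$, and Fubini's theorem for the spectral measure of $x$, we get
\begin{equation}\label{eq:traceS}
 \Tr S\leq2K\int_0^1r^{1-p}\tau[z_r^2]\,dr\leq2K\,\tau\Big[x^2\int_{1/x}^\infty r^{1-q}dr\Big]=\frac{2K}{q-2}\tau[x^q]=\frac{2K}{q-2}.
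\end{equation}
By~(\ref{eq:key}), if $\scal{xB^2xv}v>4\|v\|^2$ and $Fv=0$, then $\scal{Sv}v>\|v\|^2$. Therefore,
\[
 N(2;xB)\leq\rk F+\Tr S\leq\frac{qK}{q-2}.
\]

For a general $x\in L_q$, choose bounded elements $x_l$ converging to $x$ in $L_q$. By the bounded case the operators $\lambda(x_l)B$ converge in operator norm. Their limit is $\lambda(x)B$, since $x_lBu\to xBu$ in $L_1$ for all $u\in L_2$. Singular values are norm-continuous, so the estimate passes to the limit.
\end{proof}

\begin{remark}
For $p<2$ the constant $a(p,q)$ is that of~\cite{MP22}. For $p>2$ it is smaller than the constant $(130p/(p-2))^{1/2}$ used in~\cite{MP23}. For $p=2$ the first bound in~(\ref{eq:traceS}) equals $2K\tau[x^2\log_+x]$, which is the $L\log L$ quantity appearing in~\cite{LZ}.
\end{remark}

Let $c_n(p,q)$ and $\kappa_n(p,q)$ be the best constants in the inequalities
\[
 \big\|\lambda(x)\Delta^{-\frac n{2p}}\big\|_{p,\infty}\leq c_n(p,q)\|x\|_{L_q},\qquad
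 \big\|\lambda(x)\Lambda^{-\frac np}\big\|_{p,\infty}\leq\kappa_n(p,q)\|x\|_{L_q}.
\]
By Proposition~\ref{prop:flat} and~(\ref{eq:lattice}), both are at most $a(p,q)K_n^{1/p}$.

\subsection{Curved Cwikel estimates}
As in~\cite{MP23}, two-sided operators are defined by their forms. Thus, for $s>0$,
\[
 \scal{H^{-s}\lambda(x)H^{-s}u}{v}=\tau\big[(H^{-s}v)^*x(H^{-s}u)\big],\qquad u,v\in L_2,
\]
and $\Delta_{g,\nu}^{-s}\lambda_\nu(x)\Delta_{g,\nu}^{-s}$ is the operator on $L_2(\nu)$ which corresponds to this one under $\Phi$. In the next statement all quasi-norms are computed on $L_2(\nu)$.

\begin{theorem}[Curved Cwikel Estimates]\label{thm:Cwikel}\leavevmode
\begin{enumerate}
\item Let $(p,q)$ be admissible. For every $x\in L_q$, the operator $\lambda_\nu(x)\Delta_{g,\nu}^{-n/2p}$ is in $\sL_{p,\infty}$, and
\[
 \big\|\lambda_\nu(x)\Delta_{g,\nu}^{-\frac n{2p}}\big\|_{p,\infty}\leq C_{g,\nu}(p,q)\|x\|_{L_q}.
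\]
The best constant obeys
\[
 C_{g,\nu}(p,q)\leq(2\pi)^{\frac n2}\,\kappa\,\|\nu\|_{L_\infty}^{\frac12}\big\|\Lambda^{\frac np}\Delta_{g,\nu}^{-\frac n{2p}}\big\|_{L_2(\nu)\to L_2}<\infty,
\]
both for $\kappa=a(p,q)K_n^{1/p}$ and for $\kappa=c_n(p,q)+1$.

\item Let $(2p,2q)$ be admissible. For every $x\in L_q$, the operator $\Delta_{g,\nu}^{-n/4p}\lambda_\nu(x)\Delta_{g,\nu}^{-n/4p}$ is in $\sL_{p,\infty}$, and
\[
 \big\|\Delta_{g,\nu}^{-\frac n{4p}}\lambda_\nu(x)\Delta_{g,\nu}^{-\frac n{4p}}\big\|_{p,\infty}\leq2^{\frac1p}C_{g,\nu}(2p,2q)^2\|x\|_{L_q}.
\]
If $x\geq0$, the factor $2^{1/p}$ can be omitted.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the same two factorizations as~\cite{MP23}. The first one is
\[
 \lambda_\nu(x)\Delta_{g,\nu}^{-\frac n{2p}}=(2\pi)^{\frac n2}\,\Phi^{-1}\cdot\lambda\big(x\nu^{\frac12}\big)\Lambda^{-\frac np}\cdot\Lambda^{\frac np}\Delta_{g,\nu}^{-\frac n{2p}}.
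\]
Here $\Phi^{-1}$ is unitary and the last factor is bounded by Lemma~\ref{lem:elliptic}. This proves~(1) for any $\kappa\geq\kappa_n(p,q)$. We have seen that the first value of $\kappa$ qualifies. The second one does by Proposition~\ref{prop:constants}.

For~(2), let $x=w|x|$ be the polar decomposition, and set $z=|x|^{1/2}$ and $y=zw^*$. Then $x=y^*z$, and $\|y\|_{L_{2q}}\leq\|z\|_{L_{2q}}=\|x\|_{L_q}^{1/2}$. By~(1), the operators $Y=\lambda(y)H^{-n/4p}$ and $Z=\lambda(z)H^{-n/4p}$ have $\sL_{2p,\infty}$-quasi-norm at most $M:=C_{g,\nu}(2p,2q)\|x\|_{L_q}^{1/2}$. The form defining $H^{-n/4p}\lambda(x)H^{-n/4p}$ therefore makes sense and is that of $Y^*Z$. Ky Fan's inequality gives $N(t^2;Y^*Z)\leq2M^{2p}t^{-2p}$, which is the required estimate. If $x\geq0$, then $Y=Z$ and $N(t^2;Z^*Z)=N(t;Z)$, so the factor $2$ disappears.
\end{proof}

\section{Dixmier Trace Formulas}\label{sec:Dixmier}
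In this section, we derive the curved integration formulas from a Weyl's law.

\subsection{Weyl's laws from moments}
Given $\omega\in\bS^{n-1}$, we write $k\to\infty\omega$ when $k$ runs through a sequence in $\Z^n\setminus 0$ with $|k|\to\infty$ and $k/|k|\to\omega$.

\begin{proposition}\label{prop:moments}
Let $T$ be a bounded selfadjoint operator on $L_2$, let $m>0$, and let $\sigma:\bS^{n-1}\to L_\infty$ be a norm-continuous map with selfadjoint values. Assume that, for all integers $j\geq1$ and all $\omega\in \bS^{n-1}$,
\begin{equation}\label{eq:moments}
 |k|^{jm}\scal{T^jU^k}{U^k}\longrightarrow\tau\big[\sigma(\omega)^j\big]\qquad\text{whenever }k\to\infty\omega.
\end{equation}
Then
\[
 \lim_{t\to0^+}t^{\frac nm}\Tr\car_{(t,\infty)}(T)=\frac1n\int_{\bS^{n-1}}\tau\big[\sigma(\omega)_+^{\frac nm}\big]d\omega.
\]
\end{proposition}
\begin{proof}
Extend $\sigma$ to $\R^n\setminus0$ as a homogeneous map of degree $-m$. Let $\mu_\xi$ be the spectral distribution of $\sigma(\xi)$ with respect to $\tau$. For $h>0$, let $\mu_{h,\xi}$ be the spectral measure of $h^{-m}T$ in the unit vector $U^k$, where $k=\lfloor\xi/h\rfloor$ componentwise. Computing the trace in the basis $(U^k)$ gives
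\begin{equation}\label{eq:trace-integral}
 h^n\Tr\car_{(h^m,\infty)}(T)=\int_{\R^n}\mu_{h,\xi}(1,\infty)\,d\xi.
\end{equation}

Fix $\xi\neq0$ and let $h\to0$. Then $hk\to\xi$, so by~(\ref{eq:moments}) each moment of $\mu_{h,\xi}$ converges to the corresponding moment of $\mu_\xi$. Convergence of all moments to those of a compactly supported probability measure implies weak convergence~\cite[Section~30]{Bi}. Hence $\mu_{h,\xi}(1,\infty)\to\mu_\xi(1,\infty)$ unless $\mu_\xi$ has an atom at $1$. By homogeneity there are at most countably many such exceptions on each ray, so they form a null set.

Fix an even integer $j>n/m$. By~(\ref{eq:moments}) and the compactness of the sphere, $\scal{T^jU^k}{U^k}\leq C(|k|+\sqrt n)^{-jm}$ for all $k\in\Z^n$. As $|\xi|\leq h(|k|+\sqrt n)$, Chebyshev's inequality gives the integrable bound $\mu_{h,\xi}(1,\infty)\leq\min(1,C|\xi|^{-jm})$. By dominated convergence, (\ref{eq:trace-integral}) tends to
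\[
 \int_{\bS^{n-1}}\int_0^\infty\tau\big[\car_{(r^m,\infty)}(\sigma(\omega))\big]r^{n-1}dr\,d\omega=\frac1n\int_{\bS^{n-1}}\tau\big[\sigma(\omega)_+^{\frac nm}\big]d\omega.\qedhere
\]
\end{proof}

\begin{remark}
Condition~(\ref{eq:moments}) holds for any selfadjoint classical pseudodifferential operator $P$ of order $-m$ with principal symbol $\sigma$. Indeed, $P^j$ has principal symbol $\sigma^j$, and an operator with symbol $\rho$ maps $U^k$ to $\rho(k)U^k$ (see~\cite{HLP}). Applying the proposition to $\pm P$ therefore proves~\cite[Conjecture~7.1]{MP23}. See~\cite{Zh} for an earlier approach to these asymptotics.
\end{remark}

\subsection{Powers of the Laplace-Beltrami operator at high frequency}
Fix a sequence $k\to\infty\omega$. Given vectors $u_k$ and $a$ in $L_2$, we write $u_k\sim aU^k$ if
\[
 \|u_k-aU^k\|\to0\qquad\text{and}\qquad\|u_k\|_{(-r)}=O(|k|^{-r})\quad\text{for all }r\geq0.
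\]
For instance, $U^k\sim1\cdot U^k$. The next lemma takes the place of the symbolic calculus. The conjugation of $H$ by $R_k$ used in its proof also appears in the heat trace computations of Sukochev-Zanin~\cite{SZ}.

\begin{lemma}\label{lem:waves}
Suppose that $u_k\sim aU^k$. Then, for all $x\in C^\infty(\Tn)$ and $s>0$,
\[
 xu_k\sim xaU^k\qquad\text{and}\qquad|k|^{2s}H^{-s}u_k\sim|\omega|_g^{-2s}aU^k.
\]
\end{lemma}
\begin{proof}
The first relation holds because $\lambda(x)$ is bounded on every $W^{-r}$. The Sobolev bounds in the second relation follow from~(\ref{eq:elliptic}). Set $H_k=|k|^{-2}R_k^{-1}HR_k$ and $v_k=R_k^{-1}u_k$, so that $v_k\to a$. It remains to show that $H_k^{-s}v_k\to|\omega|_g^{-2s}a$.

We have $R_k^{-1}\partial_jR_k=\partial_j+ik_j$. Thus, by~(\ref{eq:H}), $H_kv\to|\omega|_g^2v$ for all $v$ in the common core $C^\infty(\Tn)$. This implies strong resolvent convergence, and so $f(H_k)\to\lambda(f(|\omega|_g^2))$ strongly for every bounded continuous function $f$ on $\R$ (see~\cite[Theorems~VIII.20 and~VIII.25]{RS}).

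Take $f(t)=\min(t^{-s},M^2t^s)$ for $t>0$ and $f(t)=0$ for $t\leq0$. For $M$ large, $f(|\omega|_g^2)=|\omega|_g^{-2s}$, and hence $f(H_k)v_k\to|\omega|_g^{-2s}a$. Moreover, $0\leq t^{-s}-f(t)\leq M^{-1}t^{-2s}$ for $t>0$. Together with~(\ref{eq:elliptic}) this gives
\[
 \big\|H_k^{-s}v_k-f(H_k)v_k\big\|\leq\frac{|k|^{4s}}M\big\|H^{-2s}u_k\big\|\leq\frac{C|k|^{4s}}M\|u_k\|_{(-4s)}\leq\frac{C'}M,
\]
where $C'$ does not depend on $k$ or $M$. Letting $M\to\infty$ gives the result.
\end{proof}

\subsection{Curved integration formulas}
A trace $\varphi$ on $\sL_{1,\infty}$ is \emph{normalized} if it takes the value $1$ on positive operators with eigenvalues $(j+1)^{-1}$, $j\geq0$. An operator is \emph{strongly measurable} if all positive normalized traces, and in particular all Dixmier traces, agree on it. Their common value is its NC integral.

Positive traces are continuous and vanish on operators such that $\mu_j(T)=o(j^{-1})$ (see~\cite{LSZ,Po23}). By diagonalizing $T$ we see that every positive normalized trace satisfies
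\begin{equation}\label{eq:Weyl-trace}
 \varphi(T)=c\qquad\text{if }T\geq0\text{ and }j\mu_j(T)\to c.
\end{equation}
The condition $j\mu_j(T)\to c$ is equivalent to $tN(t;T)\to c$ as $t\to0^+$. Following~\cite{MP23,Po20}, we set
\[
 c(n)=\frac1n|\bS^{n-1}|,\qquad\tilde\nu(g)=\frac1{|\bS^{n-1}|}\int_{\bS^{n-1}}|\omega|_g^{-n}d\omega.
\]

\begin{theorem}[Curved Integration Formulas]\label{thm:integration}
Each of the following operators is strongly measurable, with NC integral $c(n)\tau[x\tilde\nu(g)]$:
\begin{enumerate}
\item $\lambda_\nu(x)\Delta_{g,\nu}^{-n/2}$, where $x\in L_2$;
\item $\Delta_{g,\nu}^{-n/4}\lambda_\nu(x)\Delta_{g,\nu}^{-n/4}$, where $x\in L_q$ with $q>1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We conjugate by $\Phi$ and fix a positive normalized trace $\varphi$. By Theorem~\ref{thm:Cwikel} for $p=1$, the values of $\varphi$ on the two operators are continuous linear forms in $x\in L_2$ and $x\in L_q$, respectively. So is $\tau[x\tilde\nu(g)]$. By density and polarization we may assume that $x=y^*y$ with $y\in C^\infty(\Tn)$.

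Set $Y=\lambda(y)H^{-n/4}$ and $T=Y^*Y=H^{-n/4}\lambda(x)H^{-n/4}$. Starting from $u_k=U^k$, repeated use of Lemma~\ref{lem:waves} gives
\[
 |k|^{jn}T^jU^k\sim\sigma(\omega)^jU^k,\qquad\sigma(\omega):=|\omega|_g^{-\frac n2}x|\omega|_g^{-\frac n2}\geq0.
\]
Taking inner products with $U^k$ yields~(\ref{eq:moments}) with $m=n$. By Proposition~\ref{prop:moments} and~(\ref{eq:Weyl-trace}),
\[
 \varphi(T)=\frac1n\int_{\bS^{n-1}}\tau[\sigma(\omega)]d\omega=c(n)\tau\big[x\tilde\nu(g)\big].
\]
This proves~(2). The trace property gives $\varphi(\lambda(x)H^{-n/2})=\varphi(\lambda(y)H^{-n/2}\lambda(y^*))=\varphi(YY^*)$. As $YY^*$ and $T$ have the same singular values, (\ref{eq:Weyl-trace}) yields~(1).
\end{proof}

\section{CLR and Lieb-Thirring Inequalities on Curved NC Tori}\label{sec:CLR}
In this section, we deduce the bounds for negative eigenvalues from Theorem~\ref{thm:Cwikel}.

Let $(2p,2q)$ be admissible, and let $V=V^*\in L_q$ have positive and negative parts $V_\pm$. After conjugation by $\Phi$, the operator $H_V=\Delta_{g,\nu}^{n/2p}+\lambda_\nu(V)$ is defined by the quadratic form
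\[
 Q_V(u)=\big\|H^{\frac n{4p}}u\big\|^2+\big\|V_+^{\frac12}u\big\|^2-\big\|V_-^{\frac12}u\big\|^2,\qquad u\in\operatorname{dom}H^{\frac n{4p}}.
\]
By Theorem~\ref{thm:Cwikel} the maps $u\mapsto V_\pm^{1/2}u$ are compact for the graph norm of $H^{n/4p}$. Hence $Q_V$ is closed and bounded from below, and $H_V$ has discrete spectrum. Restricting $Q_V$ to $(\ker H)^\perp$ defines an operator $\dot H_V$. For either operator, the number $N^-$ of negative eigenvalues is the maximal dimension of a subspace on which its form is negative definite (see~\cite[Ch.~10]{BS}).

\begin{theorem}[CLR Inequalities]\label{thm:CLR}
Under the above assumptions,
\[
 N^-(H_V)-1\leq N^-(\dot H_V)\leq C_{g,\nu}(2p,2q)^{2p}\|V_-\|_{L_q}^p.
\]
\end{theorem}
\begin{proof}
The first inequality holds because $\dim\ker H=1$. Set $Y=\lambda(V_-^{1/2})H^{-n/4p}$. If $u\perp\ker H$ and $Q_V(u)<0$, then $v=H^{n/4p}u$ satisfies $\|Yv\|>\|v\|$. Thus $N^-(\dot H_V)\leq N(1;Y)\leq\|Y\|_{2p,\infty}^{2p}$, and Theorem~\ref{thm:Cwikel} applies.
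\end{proof}

\begin{corollary}[Lieb-Thirring Inequalities]\label{cor:LT}
Let $p>1$, $\gamma>0$ and $V=V^*\in L_{p+\gamma}$. The negative eigenvalues $-\lambda_j^-$ of $\dot H_V$ satisfy
\[
 \sum_j(\lambda_j^-)^\gamma\leq\gamma\frac{\Gamma(p+1)\Gamma(\gamma)}{\Gamma(p+\gamma+1)}C_{g,\nu}(2p,2p)^{2p}\,\tau\big[V_-^{p+\gamma}\big].
\]
\end{corollary}
\begin{proof}
The sum equals $\gamma\int_0^\infty t^{\gamma-1}N^-(\dot H_{V+t})dt$. By Theorem~\ref{thm:CLR} we have $N^-(\dot H_{V+t})\leq C_{g,\nu}(2p,2p)^{2p}\tau[(V_--t)_+^p]$. The result follows from Fubini's theorem and Euler's beta integral.
\end{proof}

\appendix
\section{Comparison of the Best Flat Constants}\label{app}
In this appendix, we justify the value $\kappa=c_n(p,q)+1$ in Theorem~\ref{thm:Cwikel}. This replaces the use of the triangle inequality in the proof of~\cite[Proposition~4.11]{MP23}.

\begin{proposition}\label{prop:constants}
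For every admissible pair, $\kappa_n(p,q)\leq c_n(p,q)+1$.
\end{proposition}
\begin{proof}
Set $c=c_n(p,q)$ and $\alpha=2/p$. Testing on $x=1$ gives $c\geq K_n^{1/p}\geq2^\alpha$. The $i$-th smallest of the numbers $|k|^n$, $k\neq0$, is at least $i/K_n$. Hence every non-increasing function $f\geq0$ satisfies
\begin{equation}\label{eq:sum-int}
 \sum_{k\neq0}f(|k|^n)\leq K_n\int_0^\infty f(t)\,dt.
\end{equation}

Let $\|x\|_{L_q}=1$, and set $A=\lambda(x)\Delta^{-n/2p}$ and $B=\lambda(x)\Lambda^{-n/p}$. The operators $E_k=\scal{\cdot}{xU^k}xU^k$ have rank one, and $0\leq E_k\leq1$. We have
\[
 AA^*=\sum_{k\neq0}|k|^{-n\alpha}E_k,\qquad BB^*=\sum_k\langle k\rangle^{-n\alpha}E_k\leq AA^*+E_0.
\]
Fix $j\geq0$, and set $J=j+1$ and $X=J^\alpha\mu_j(B)^2$. We have to show that $X\leq(c+1)^2$. The min-max principle gives $\mu_j(B)^2\leq\mu_j(A)^2+1$ and, for $j\geq1$, $\mu_j(B)\leq\mu_{j-1}(A)$. Thus,
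\begin{equation}\label{eq:two-bounds}
 X\leq c^2+J^\alpha,\qquad X\leq c^2(J/j)^\alpha\quad(j\geq1).
\end{equation}

\smallskip\noindent\emph{The case $p\leq1$.} If $j\leq1$, the first bound suffices. Let $j\geq2$, and set $f(t)=[(J/(t+1))^\alpha-(j/t)^\alpha]_+$. As $\langle k\rangle^n\geq1+|k|^n$, we have
\[
 J^\alpha BB^*\leq J^\alpha E_0+j^\alpha AA^*+\sum_{k\neq0}f(|k|^n),\qquad\text{and so}\qquad X\leq c^2+\sum_{k\neq0}f(|k|^n).
\]
The function $f$ vanishes for $t\leq j$. For $t>j$, the number $u=J/(t+1)$ satisfies $j/t<u<1$ and $u-j/t=(1-u)/t$. Since $\alpha\geq2$ and $u^2(1-u)\leq4/27$, the mean value theorem gives
\[
 f(t)\leq\frac{\alpha u(1-u)}t\leq\alpha\min\Big(\frac4{27j},\frac J{t^2}\Big).
\]
Applying~(\ref{eq:sum-int}) to the right-hand side, and using $K_n\geq4$, we get
\[
 X-c^2\leq2\alpha K_n\Big(\frac{4J}{27j}\Big)^{\frac12}\leq\alpha K_n\leq2^{\alpha-1}K_n\leq2K_n^{\frac\alpha2}\leq2c.
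\]

\smallskip\noindent\emph{The case $p>1$.} Here $(J/j)^{1/p}\leq1+1/(pj)$, so one of the bounds~(\ref{eq:two-bounds}) suffices unless
\begin{equation}\label{eq:bad}
 J^\alpha>2c+1>2pj+1.
\end{equation}
This cannot happen if $p\geq2$. We may therefore assume that $1<p<2$ and that~(\ref{eq:bad}) holds. Then $J<c+1$. Also $J\geq4$, because $3^\alpha\leq2\cdot2^\alpha+1\leq 2c+1$. Set $\epsilon=\alpha-1\in(0,1)$, $m=n/2$ and $\gamma=m\epsilon$. From $J\mu_j(B)^2\leq\Tr BB^*$ we obtain
\[
 X\leq J^\epsilon Z,\qquad Z:=\sum_{k\in\Z^n}(1+|k|^2)^{-m-\gamma}.
\]
If $\gamma\geq1$, then~(\ref{eq:sum-int}) gives $Z\leq1+K_n\int_0^\infty(1+t^{1/m})^{-m-1}dt=1+K_n\leq(1+c)^p$. This is enough, since $p+\epsilon\leq2$.

Suppose now that $\gamma<1$. The function $\vartheta(t)=\sum_{i\in\Z}e^{-ti^2}$ satisfies
\begin{equation}\label{eq:theta}
 \vartheta(t)^l\leq1+(\pi/t)^{\frac l2},\qquad t>0,\quad l=1,\ldots,6.
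\end{equation}
Indeed, $t^{l/2}(\vartheta(t)^l-1)$ decreases term by term on $[\pi,\infty)$, and $\vartheta(\pi)^l<1.1^6<2$. This proves~(\ref{eq:theta}) for $t\geq\pi$. Jacobi's identity $\vartheta(t)=(\pi/t)^{1/2}\vartheta(\pi^2/t)$ then gives it for $t\leq\pi$. For the probability measure $d\varpi=\Gamma(m+\gamma)^{-1}t^{m+\gamma-1}e^{-t}dt$ on $(0,\infty)$, we have
\[
 Z=\int\vartheta^nd\varpi,\qquad\int t^{-m}d\varpi=\frac{\Gamma(\gamma)}{\Gamma(m+\gamma)}\leq\gamma^{-m},
\]
where the inequality follows from the log-convexity of $\Gamma$.

Let $\epsilon\leq1/3$. By~(\ref{eq:theta}) for $l=2$ and Minkowski's inequality in $L_m(\varpi)$, we get $Z\leq(1+\pi/\gamma)^m\leq(1+\pi)^{1/\epsilon}$. As $p\geq3/2$, (\ref{eq:bad}) gives $J^\epsilon>(3j+1)/J\geq5/2>(1+\pi)^{3/5}$. Hence $Z\leq J^{5/3}$, and $X\leq J^2<(c+1)^2$.

Let $\epsilon>1/3$. Then $n\leq5$, and~(\ref{eq:theta}) for $l=n$ gives
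\[
 Z\leq1+\frac b\epsilon,\qquad b:=\frac{\pi^m\Gamma(1+\gamma)}{m\Gamma(m+\gamma)}.
\]
For $n=2$ we have $b=\pi$. For $n=3,4,5$ we have $\gamma>1/2$. As $b$ decreases with $\gamma$, it is then at most $\pi^2/3$, $\pi^2/3$ and $\pi^3/10$, respectively. Thus $b<3.3$ in all cases. If $\epsilon<1/2$, then~(\ref{eq:bad}) excludes $J=4$, and so $X\leq11\sqrt J\leq J^2<(c+1)^2$. If $\epsilon\geq1/2$, then $J^{\epsilon-1}\leq4^{\epsilon-1}\leq\epsilon$, and so $X\leq J(3.3+\epsilon)\leq J(1+2^{1+\epsilon})\leq(c+1)^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} Billingsley, P.: \emph{Probability and measure}. Third edition. Wiley, New York, 1995.

\bibitem{BS} Birman, M.Sh.; Solomyak, M.Z.: \emph{Spectral theory of self-adjoint operators in Hilbert space}. D.~Reidel, Dordrecht, 1987.

\bibitem{CM} Connes, A.; Moscovici, H.: \emph{Modular curvature for noncommutative two-tori}. J.\ Amer.\ Math.\ Soc.\ \textbf{27} (2014), 639--684.

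\bibitem{CT} Connes, A.; Tretkoff, P.: \emph{The Gauss-Bonnet theorem for the noncommutative two torus}. Noncommutative geometry, arithmetic, and related topics, pp.~141--158. Johns Hopkins Univ.\ Press, Baltimore, 2011.

\bibitem{Cw} Cwikel, M.: \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}. Ann.\ of Math.\ \textbf{106} (1977), 93--100.

\bibitem{FK} Fack, T.; Kosaki, H.: \emph{Generalized $s$-numbers of $\tau$-measurable operators}. Pacific J.\ Math.\ \textbf{123} (1986), 269--300.

\bibitem{Fr} Frank, R.L.: \emph{Cwikel's theorem and the CLR inequality}. J.\ Spectr.\ Theory \textbf{4} (2014), 1--21.

\bibitem{GT} Gilbarg, D.; Trudinger, N.S.: \emph{Elliptic partial differential equations of second order}. Second edition. Springer, Berlin, 1983.

\bibitem{HLP} Ha, H.; Lee, G.; Ponge, R.: \emph{Pseudodifferential calculus on noncommutative tori, I, II}. Int.\ J.\ Math.\ \textbf{30} (2019), 1950033, 1950034.

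\bibitem{HP} Ha, H.; Ponge, R.: \emph{Laplace-Beltrami operators on noncommutative tori}. J.\ Geom.\ Phys.\ \textbf{150} (2020), 103594.

\bibitem{HKRV} Hundertmark, D.; Kunstmann, P.; Ried, T.; Vugalter, S.: \emph{Cwikel's bound reloaded}. Invent.\ Math.\ \textbf{231} (2023), 111--167.

\bibitem{KMS} Kac, M.; Murdock, W.L.; Szeg\H{o}, G.: \emph{On the eigen-values of certain Hermitian forms}. J.\ Rational Mech.\ Anal.\ \textbf{2} (1953), 767--800.

\bibitem{LP} Lee, G.; Ponge, R.: \emph{Functional calculus for elliptic operators on noncommutative tori, I}. J.\ Pseudo-Differ.\ Oper.\ Appl.\ \textbf{11} (2020), 935--1004.

\bibitem{LeSZ} Levitina, G.; Sukochev, F.; Zanin, D.: \emph{Cwikel estimates revisited}. Proc.\ London Math.\ Soc.\ \textbf{120} (2020), 265--304.

\bibitem{LZ} Liu, S.; Zhang, X.: \emph{Cwikel estimates and Weyl's laws for $L\log L$ potentials on quantum tori}. Preprint \texttt{arXiv:2610.20373}.

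\bibitem{LSZ} Lord, S.; Sukochev, F.; Zanin, D.: \emph{Singular traces: Theory and applications}. De Gruyter, Berlin, 2013.

\bibitem{MP22} McDonald, E.; Ponge, R.: \emph{Cwikel estimates and negative eigenvalues of Schr\"odinger operators on noncommutative tori}. J.\ Math.\ Phys.\ \textbf{63} (2022), 043503.

\bibitem{MP23} McDonald, E.; Ponge, R.: \emph{Dixmier trace formulas and negative eigenvalues of Schr\"odinger operators on curved noncommutative tori}. Adv.\ Math.\ \textbf{412} (2023), 108815; \texttt{arXiv:2103.16869}.

\bibitem{MSZ} McDonald, E.; Sukochev, F.; Zanin, D.: \emph{Semiclassical Weyl law and exact spectral asymptotics in noncommutative geometry}. \texttt{arXiv:2106.02235}.

\bibitem{Pe} Pedersen, G.K.: \emph{Some operator monotone functions}. Proc.\ Amer.\ Math.\ Soc.\ \textbf{36} (1972), 309--310.

\bibitem{Po20} Ponge, R.: \emph{Connes's trace theorem for curved noncommutative tori. Application to scalar curvature}. J.\ Math.\ Phys.\ \textbf{61} (2020), 042301.

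\bibitem{Po23} Ponge, R.: \emph{Connes' integration and Weyl's laws}. J.\ Noncommut.\ Geom.\ \textbf{17} (2023), 719--767.

\bibitem{Po26} Ponge, R.: \emph{Noncommutative geometry, spectral asymptotics, and semiclassical analysis, I. Main results}. Preprint \texttt{arXiv:2604.15008}.

\bibitem{RS} Reed, M.; Simon, B.: \emph{Methods of modern mathematical physics. I. Functional analysis}. Revised edition. Academic Press, New York, 1980.

\bibitem{Ros} Rosenberg, J.: \emph{Levi-Civita's theorem for noncommutative tori}. SIGMA \textbf{9} (2013), 071.

\bibitem{Ru} Rumin, M.: \emph{Spectral density and Sobolev inequalities for pure and mixed states}. Geom.\ Funct.\ Anal.\ \textbf{20} (2010), 817--844.

\bibitem{SZ} Sukochev, F.; Zanin, D.: \emph{Local invariants of non-commutative tori}. \texttt{arXiv:1910.00758}.

\bibitem{XXY} Xiong, X.; Xu, Q.; Yin, Z.: \emph{Sobolev, Besov and Triebel-Lizorkin spaces on quantum tori}. Mem.\ Amer.\ Math.\ Soc.\ \textbf{252} (2018), no.~1203.

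\bibitem{Zh} Zhang, X.: \emph{Endpoint Schatten class properties of commutators on quantum tori}. Preprint \texttt{arXiv:2610.16747}.

\end{thebibliography}
\end{document}
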